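\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Surface Tension Induced Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wilsonian potential of a scalar model with two vacua is studied at a sharp cutoff $k$, with no ansatz for the blocked action or its saddle points. It is proved to approach the Maxwell construction linearly in $k$, so that the fixed point $-k^2\Phi^2/2$ is an artifact of truncation. In dimension $d\le5$ the tree level barrier is $\sigma k/\pi+O(k^2)$, where $\sigma$ is the domain wall tension. Near the vacua the potential vanishes with the power $(d-1)/d$, and its amplitude is governed by sphere packing. For the weakly coupled lattice $\phi^4$ model the linear barrier is established with all fluctuations included, with the same coefficient up to lattice corrections.
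\end{abstract}
\maketitle

A mixed phase can be described by its domain walls, or by a renormalization group flow along which the non-convex part of the potential disappears. The aim of this letter is to follow this flow without truncating it, and to find how fast and with what shape it reaches the Maxwell construction.

Consider a real field in a periodic box of volume $V=L^d$, and let $\Pi$ project onto the momenta $|p|<k$. The blocked action, whose dependence on $k$ is the subject of the Wegner-Houghton equation \cite{wh}, is
\be\label{block}
e^{-S_k[\phi]/\hbar}=\int_{\Pi\psi=0}[{\cal D}\psi]\,e^{-S[\phi+\psi]/\hbar},\qquad
S[\phi]=\int d^dx\left[\tfrac12(\partial\phi)^2+U(\phi)\right].
\ee
We write $\la\cdot\ra$ for the spatial average and $\|\phi\|^2=\la\phi^2\ra$. At the tree level each integration becomes a minimization and the UV cutoff can be removed. Minimizing shell by shell is the same as minimizing over all shells at once. The untruncated tree level flow therefore gives, on a homogeneous background $\Phi$, the potential
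\be\label{W}
W_k(\Phi)=\inf_{\Pi\phi=\Phi}\cE[\phi],\qquad \cE=S/V.
\ee
Bounds on $W_k$ will refer to both its upper and its lower limit as $L\to\infty$.

We take $U\ge0$ to be twice continuously differentiable, to vanish only at $\pm v$, with $U''(\pm v)>0$, and to grow at least quadratically. It need not be even. A generic potential with two phases is brought to this form by shifting the field and subtracting the common tangent, and neither operation affects the blocking. The kink $\kappa$ solves $\kappa'=\sqrt{2U(\kappa)}$, $\kappa(0)=0$, and has the tension $\sigma=\int_{-v}^v\sqrt{2U}\,d\phi$. For the quartic model
\be\label{quartic}
U=\frac g{24}(\phi^2-v^2)^2,\qquad v^2=\frac{6m^2}g,\qquad \sigma=\frac{4\sqrt2\,m^3}g .
\ee

Alexandre, Branchina and Polonyi \cite{abp} used the local potential approximation and kept one plane wave in each shell, which leads to
\be\label{lpa}
U_{k-\Delta k}(\Phi)=\min_\rho\left[k^2\rho^2+\int_0^{2\pi}\frac{d\alpha}{2\pi}\,U_k(\Phi+2\rho\cos\alpha)\right].
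\ee
Their numerical solution for (\ref{quartic}) reads, with our zero of energy,
\be\label{parab}
U_k(\Phi)=\frac12k^2(v^2-\Phi^2)-\frac{3k^4}{2g},\qquad \Phi^2<\frac{6(m^2-k^2)}g .
\ee
The parabola was rederived at the next order of the gradient expansion, under continuity assumptions, in ref.~\cite{ap}. It also arises with smooth cutoffs \cite{rw} and has become the standard picture of the approach to convexity \cite{conv}. On the other hand, it has long been known that domain walls at a spacing $\ell$ cost about $\sigma/\ell$ per unit volume \cite{walls}, and it was remarked recently that flows without saddle points miss this cost \cite{pgc}. Such an estimate does not determine (\ref{W}), because the constraint leaves the geometry of the walls free. One needs a lower bound over all configurations. To our knowledge no matching bounds for this potential were available, at the tree level or beyond.

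Our results are the following.

(i) For $d\le5$ and every $k>0$,
\be\label{res1}
\left[\frac\pi{\sigma k}+B\right]^{-1}\le W_k(0)\le\frac{\sigma k}\pi ,
\ee
where $B$ depends only on $U$, and $B=1/U(0)$ for (\ref{quartic}). Throughout $|\Phi|<v$,
\be\label{res1b}
\frac{\sigma k}\pi\left(1-\frac{\Phi^2}{v^2}-O(\sqrt k)\right)\le W_k(\Phi)\le\frac{\sigma k}\pi .
\ee
In particular the barrier exceeds that of (\ref{parab}) by the diverging factor $4\sqrt2\,m/(3\pi k)$ as $k\to0$.

(ii) Let $d\ge2$, let $f=(1-|\Phi|/v)/2$ be the fraction of the minority phase and let $b_d$ be the volume of the unit ball. If $k\to0$ and then $f\to0$,
\be\label{res2}
A(\Delta_{\rm LP})-o(1)\le\frac{W_k(\Phi)}{\sigma k\,f^{1-1/d}}\le A(\Delta_{\rm lat})+o(1),\qquad
A(\Delta)=\frac{d\,b_d^{2/d}}{4\pi\Delta^{1/d}} .
\ee
Here $\Delta_{\rm lat}$ is the density of the best lattice sphere packing and $\Delta_{\rm LP}$ is the Cohn-Elkies bound \cite{ce}. The two coincide for $d=8,24$ \cite{via} and, by a recent computer assisted proof, for $d=2$ \cite{plane}, where $A=(\sqrt3/2\pi)^{1/2}$. For $d=3,4$ the values of ref.~\cite{ce} fix the amplitude to within two percent.

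(iii) Put the model (\ref{quartic}) on the unit lattice with nearest neighbour gradients, $2\le d\le5$. Let $Z$ be the integral of $e^{-S/\hbar}$ over all fields and $Z_k$ the integral over the subspace $\Pi\phi=0$, both with the Euclidean measure. Then
\be\label{Wh}
W_k^\hbar=-\frac\hbar V\ln\frac{Z_k}Z
\ee
is the full Wilsonian potential at $\Phi=0$, measured from the free energy density $F=-(\hbar/V)\ln Z$ of the vacuum. For any $m,g>0$ there is $\hbar_0>0$ such that, at each fixed $\hbar<\hbar_0$,
\be\label{res3}
\frac1{1+m^2}\le\frac{W_k^\hbar}{\sigma k/\pi}\le1+m
\ee
for all sufficiently small $k$ and all large $L$ divisible by $2\lfloor\pi/k\rfloor$. The mass is in lattice units, so both bounds tend to one when the walls are thick.

(iv) As $\Delta k\to0$ the recursion (\ref{lpa}) converges to
\be\label{env}
U_k^*(\Phi)=\mathrm{conv}\left[U(\Phi)+\tfrac12k^2\Phi^2\right]-\tfrac12k^2\Phi^2 ,
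\ee
where conv denotes the convex envelope. The limit is unchanged if any further configurations of the shell are admitted as saddle points. For the quartic model (\ref{env}) is (\ref{parab}). Thus the parabola comes from the local form of the action and cannot be repaired by better saddle points.

We begin with an inequality that bounds the weight of the eliminated modes by the wall area. Define
\be\label{G}
G(q)=\int_0^\pi dr\,w_1(r)\,q\sin qr=1+\frac{\cos^2(\pi q/2)}{q^2-1},\qquad w_1=\frac{1+\cos r}2 .
\ee
The first form shows that $G\ge0$ for $0\le q\le1$, and the second that $G\ge1$ for $q\ge1$. This weight goes back to Chernykh, and $1-G$ is Logan's extremal function \cite{chl}. We lift it to higher dimensions by the device used by Reggiani for the Ohta-Kawasaki energy \cite{reg}.

Let $\Omega_D(q)$ be the average of $e^{iq\omega_1}$ over unit vectors $\omega\in\mathbb R^D$. It obeys $\Omega_D=\Omega_{D+2}+(q/D)\Omega_{D+2}'$. The representation
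\be\label{rep}
G(q)=-\int_0^\pi dr\,w_D(r)\,\partial_r\Omega_D(qr)
\ee
holds for $D=1$. By partial integration it passes to $D+2$, with $w_{D+2}=w_D-rw_D'/D$, whenever $w_D(\pi)=0$. Two steps give
\be
w_3=\tfrac12(1+\cos r+r\sin r),\qquad w_5=w_3-\tfrac16r^2\cos r .
\ee
The function $w_5$ is nonnegative. This is evident for $r\ge\pi/2$, and for smaller $r$ it follows from $r^2/6<1/2$. Its integral is $4\pi/3$.

Regard periodic functions $s$ and $t$ of $d\le5$ variables as functions on $\mathbb R^5$. Their Fourier coefficients, normalized by $\|s\|^2=\sum|s_p|^2$, satisfy
\be\label{bil}
(s,t)_G\equiv\sum_pG(|p|/k)\,s_p^*t_p=-\int_0^\pi dr\,w_5(r)\,\partial_r\,\overline{\la s(x)\,t(x+r\omega/k)\ra},
\ee
where the bar is the average over $\omega$. Since $\overline{|\omega\cdot X|}=3|X|/8$ in five dimensions, we obtain for $|s|\le1$
\be\label{key}
|(s,t)_G|\le\frac\pi{2k}\la|\partial t|\ra,\qquad |(s,t)_G|\le C_0\la|t|\ra .
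\ee
The second bound follows by a partial integration in (\ref{bil}), and $C_0$ is a pure number. The properties of $G$ give in addition
\be\label{tail}
(s,s)_G\ge\|s\|^2-\|\Pi s\|^2 .
\ee

To derive (i) we use the Modica-Mortola variable \cite{mm},
\be
s(\phi)=-1+\frac2\sigma\int_{-v}^{\phi}\sqrt{2U}\qquad(|\phi|\le v),
\ee
continued by $\pm1$ outside, and put $\zeta=s-\phi/v$. Then
\be\label{mmb}
|\partial s|\le\frac2\sigma\left[\tfrac12(\partial\phi)^2+U\right],\qquad 1-s^2+\zeta^2\le BU .
\ee
A finite $B$ exists because $1-s^2$ and $\zeta^2$ vanish quadratically at the vacua and $U$ grows at least quadratically. In the quartic model, with $u=\phi/v$, one has $s=(3u-u^3)/2$ and $1-s^2+\zeta^2=(1-u^2)^2$ for $|u|\le1$, while $\zeta^2\le(1-u^2)^2$ for $|u|>1$. Hence $B=1/U(0)$.

The constraint gives $\|\Pi s\|\le|\Phi|/v+\|\zeta\|$. Combining (\ref{key}), (\ref{tail}) and (\ref{mmb}) we find that every admissible field obeys
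\be\label{low}
1-\frac{\Phi^2}{v^2}\le\left(\frac\pi{\sigma k}+B\right)\cE+\frac{2|\Phi|}v\sqrt{B\cE}.
\ee
For the upper bound, in any dimension, take $\phi=\kappa(x_0+|x_1|)$ for $|x_1|\le\pi/k$ and continue it periodically. In a finite box $k$ is first rounded up to a multiple of $2\pi/L$. This kink crystal has no modes with $0<|p|<k$, and its mean sweeps $(-v,v)$ as $x_0$ varies. Its action is at most $2\sigma$ per period and unit area, so $W_k\le\sigma k/\pi$. Together with (\ref{low}) this proves (i).

Near the vacua droplets are cheaper than flat walls. For (ii) we may take $\Phi<0$, the other sign being obtained by exchanging the phases. Choose a lattice $\Gamma$ whose reciprocal is the densest lattice packing with minimal distance $k$. Rounding the reciprocal basis to the momenta of the box has no effect as $L\to\infty$. The cell volume is ${\cal V}=\Delta_{\rm lat}(4\pi/k)^d/b_d$. The field $\phi=\kappa(R-\mathrm{dist}(x,\Gamma))$ is admissible once $R$ is tuned to give the mean $\Phi$. For small $f$ the droplets are disjoint, and as $k\to0$ the exponential decay of $\kappa'$ gives
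\[
b_dR^d=(f+o(1)){\cal V},\qquad \cE\le(1+o(1))\,\sigma d\,b_dR^{d-1}/{\cal V}.
\]
This is the upper bound in (\ref{res2}).

For the lower bound recall that $\Delta_{\rm LP}$ is the infimum of $b_d(4\pi)^{-d}H(0)/h(0)$ over even Schwartz functions $h\ge0$, $h(0)>0$, whose transform $H(p)=\int d^dx\,h\,e^{-ipx}$ is nonpositive for $|p|\ge1$. Such functions were applied to point configurations with a spectral gap in ref.~\cite{ccv}. Here the minority phase may have pieces of any size and shape.

Put $\chi=(1+s)/2$. We may assume $\cE=O(k)$, and then (\ref{mmb}) shows that $\la\chi\ra$, $\la\chi^2\ra$ and $\|\Pi\chi\|$ all tend to $f$ as $k\to0$. Divide the box into cubes $Q_i$ of side $\beta/k$, up to rounding, and set $M_i=\int_{Q_i}\chi^{d/(d-1)}$. Since $\chi^2\le\chi^{d/(d-1)}\le\chi$, we have $\sum M_i/V=f+o(1)$. We claim that, for a suitable position of the grid,
\be\label{two}
\frac{k^dh_\beta}V\sum_iM_i^2\le H(0)f^2+o(1),\qquad
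\frac{d\,b_d^{1/d}}V\sum_iM_i^{1-1/d}\le\frac\cE\sigma+\frac{2dk}\beta\la\chi\ra ,
\ee
where $h_\beta$ is the minimum of $h$ on $|x|\le\beta\sqrt d$.

The first inequality follows from $\sum_pH(p/k)|\chi_p|^2\le H(0)\|\Pi\chi\|^2$ by writing the left hand side in real space and keeping only pairs of points in the same cube. The second follows from the isoperimetric inequality in its Sobolev form,
\[
d\,b_d^{1/d}M_i^{1-1/d}\le\int_{Q_i}|\partial\chi|+\int_{\partial Q_i}\chi ,
\]
by summing over $i$ and averaging over the position of the grid. H\"older's inequality, $\sum M_i^{1-1/d}\ge(\sum M_i)^{1+1/d}(\sum M_i^2)^{-1/d}$, now yields
\be
\liminf_{k\to0}\frac{W_k}{\sigma k}\ge d\left(\frac{b_dh_\beta}{H(0)}\right)^{1/d}f^{1-1/d}-\frac{2df}\beta .
\ee
Letting $f\to0$, then $\beta\to0$, and optimizing over $h$ completes the proof of (ii).

We now include the fluctuations. At fixed $\hbar$ small thermal droplets have a finite density, so their total surface far exceeds the $O(kV)$ that we wish to compute, and they must be separated from the large walls. Below, $\mu$ is the Gibbs measure, $\Ex$ an expectation and $n=O(k^dV)$ the rank of $\Pi$. Constants do not depend on $k$ or $L$. They may depend on $\hbar$ when they enter only terms of $W_k^\hbar$ that are $o(k)$.

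For the lower bound in (iii) we first replace the constraint by the event $\Sigma=\{\sum_x(\Pi\phi)_x^2\le n\}$. Draw $\psi$ from the integrand of $Z_k$. Draw independently a field $a$ of low modes whose $n$ real orthonormal Fourier coefficients are uniform in $[-\frac12,\frac12]$. By Jensen's inequality,
\[
\mu(\Sigma)\ge\frac{Z_k}Z\exp\left(-\Ex\{S[\psi+a]-S[\psi]\}/\hbar\right).
\]
Terms odd in $a$ average to zero, while $\Ex a_x^2=n/(12V)$ and $\Ex a_x^4\le3(\Ex a_x^2)^2$. The moment $\Ex\psi_x^2$ is bounded, because the identity $\Ex\sum_x\psi_x\,\partial S/\partial\psi_x=\hbar(V-n)$ and translation invariance give $\Ex[g\psi_x^4/6-m^2\psi_x^2]\le\hbar$. The exponent is therefore $O(n)$, and
\be\label{soft}
W_k^\hbar\ge-\frac\hbar V\ln\mu(\Sigma)-O(k^d).
\ee

Write $S=\sum_cS_c$, sharing each site and bond term equally among the unit cubes $c$ that contain it, and fix a small $\epsilon>0$. The measure $\mu$ is reflection positive in planes of sites. The chessboard estimate \cite{fils} then states that
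\[
\Ex\prod_{c\in\cB}y_c\le\Big(\Ex\prod_cy_c\Big)^{|\cB|/V}
\]
for any set $\cB$ of cubes and any nonnegative, reflection symmetric function $y$ of the field on a cube. With $S_\cB=\sum_{c\in\cB}S_c$ it gives
\be\label{chess}
\Ex\,e^{(1-\epsilon)S_\cB/\hbar}\le\left[\frac{Z(\hbar/\epsilon)}{Z(\hbar)}\right]^{|\cB|/V}\le C_\epsilon^{|\cB|},
\ee
uniformly in $\hbar\le1$. Indeed, $Z(\hbar)\ge(\sqrt\hbar/C)^V$ follows from the region $|\phi_x-v|\le\sqrt\hbar$, and $Z(\hbar/\epsilon)\le(C\sqrt{\hbar/\epsilon})^V$ follows by dropping the gradients.

Call a cube bad if $S_c\ge\delta$, with $\delta$ to be chosen below. Clusters $\gamma$ are the connected components of the union of the closed bad cubes. At most $K^l$ connected sets of $l$ cubes contain a given cube, with $K$ depending only on $d$. By (\ref{chess}),
\be\label{peierls}
\Ex\left[\mathbf 1_{\cB\ {\rm bad}}\;e^{(1-2\epsilon)S_\cB/\hbar}\right]\le z^{|\cB|},\qquad
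\mu(S>\delta V)\le z^V,\qquad z=C_\epsilon e^{-\epsilon\delta/\hbar}.
\ee
We discount the small clusters by defining
\be
Y=\sum_\gamma\theta_\gamma S_\gamma,\qquad\theta_\gamma=\min\left(1,\,2C_0k|\gamma|/\pi\right).
\ee
Apply $e^{\theta y}\le1+\theta e^y$ to each cluster, expand the product over families of disjoint clusters and use (\ref{peierls}). For small $\hbar$ this gives
\be\label{expY}
\Ex\,e^{(1-2\epsilon)Y/\hbar}\le\exp\Big[V\sum_{l\ge1}\frac{2C_0kl}\pi(Kz)^l\Big]\le e^{kV}.
\ee

Next we show that $Y$ is large on $\Sigma$. Let $\tilde\phi$ be the multilinear interpolation of $\phi$. Then
\be\label{interp}
\int_c\left[\tfrac12(\partial\tilde\phi)^2+U(\tilde\phi)\right]\le(1+m^2/4)\,S_c .
\ee
To see this, note that $\tilde\phi(x)$ is the mean of $\phi$ at a random corner of $c$ with independent coordinates. The gradient term does not increase, by convexity. Since $U''\ge-m^2$, the potential term increases by at most $m^2/2$ times the variance. The variance is at most one quarter of the sum, over the directions, of the mean squared bond differences. This proves (\ref{interp}). Interpolation also does not increase the modulus of any low Fourier coefficient.

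Let $t$ be $s(\tilde\phi)/(1-\epsilon)$, truncated to $[-1,1]$, so that $|t-s|\le\epsilon$ and $|t|\ge|s|$. For small $\delta$, $t$ is constant on each good cube. If $\delta$ and $k$ are small enough, (\ref{tail}), (\ref{mmb}) and (\ref{interp}) also give $(t,t)_G\ge1-\epsilon$ on $\Sigma\cap\{S\le\delta V\}$.

A cluster with $\theta_\gamma<1$ lies in a box of side $|\gamma|$. The restriction of $\partial t$ to it is curl free. As $d\ge2$, it is the gradient of a function $t_\gamma$ that vanishes outside this box, and $\int|t_\gamma|\le|\gamma|\int_\gamma|\partial t|$. In the second argument of $(t,t)_G$ we apply the second bound of (\ref{key}) to these $t_\gamma$ and the first bound to the remainder $t-\sum t_\gamma$. The result is
\be
1-\epsilon\le\frac\pi{2kV}\sum_\gamma\theta_\gamma\int_\gamma|\partial t|
\le\frac{1+m^2/4}{1-\epsilon}\,\frac{\pi Y}{\sigma kV}.
\ee
Together with (\ref{peierls}) and (\ref{expY}) it implies
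\be
\mu(\Sigma)\le z^V+\exp\left[kV-\frac{(1-2\epsilon)(1-\epsilon)^2}{1+m^2/4}\,\frac{\sigma kV}{\pi\hbar}\right].
\ee
The term $z^V$ is negligible for small $k$. Choosing $\epsilon$, $\delta$, $\hbar$ and $k$ small, in this order, we obtain from (\ref{soft}) the lower bound in (\ref{res3}).

The upper bound uses the variational inequality $-\hbar\ln\int e^{-S/\hbar}\le\Ex S-\hbar\cH$, valid for any trial distribution with entropy $\cH$. Divide the lattice into cubic cells $Q$ of side $\ell=\lfloor\pi/k\rfloor$. Fill them with independent copies of a random field $\xi$, with signs alternating in the direction $x_1$. The total action is at most the sum over the cells of
\be
\tilde S[\xi]=S_Q[\xi]+\sum_{{\rm faces}\,\perp\,x_1}\xi_x^2+\sum_{\rm other\ faces}(\xi_x-v)^2 ,
\ee
where $S_Q$ contains the sites and internal bonds of the cell. Let $\tilde Z=\int e^{-\tilde S/\hbar}$ and $\cF=\Ex\tilde S-\hbar\cH$. We first show that, for small $\hbar$ and large $\ell$,
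\be\label{cell}
-\hbar\ln\tilde Z\le\ell^dF+(1+\tfrac23m)\,\sigma\ell^{d-1}.
\ee

At the distances $i=0,\dots,i_0$ from the two faces normal to $x_1$, take the $\xi_x$ independent and uniform in $[\kappa(i),\kappa(i)+\hbar]$. Since $U(\kappa(i))$ decreases with $i$, the lattice action of each half kink is at most $\sigma/2+U(0)$ per unit area. The noise and its entropy add $O(i_0\hbar\ln\hbar^{-1})$.

In the remaining region $Q'$ take $\xi=\pm\phi$, with $\phi$ distributed according to $\mu$ and the sign chosen to make $\xi$ positive at a marked site. By translation invariance and Shearer's inequality \cite{mt}, the entropy of $\phi$ on $Q'$ is at least the fraction $|Q'|/V$ of the total entropy. Its mean action is at most the same fraction of the total action. Hence $Q'$ contributes at most $|Q'|F+\hbar\ln2$ to $\cF$, apart from boundary terms. The bounds on $Z$ used in (\ref{chess}) give $F=O(\hbar\ln\hbar^{-1})$.

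The boundary terms are controlled by $\Ex(\xi_x-v)^2=O(\hbar)$ on $Q'$, which is Peierls' argument. Indeed $\Ex U(\phi_x)=O(\hbar)$ by (\ref{chess}). Opposite signs at two sites of $Q'$ require either a cluster with $|\gamma|<\ell$ whose bounding box contains one of them, or a larger cluster that meets the segment between them. By (\ref{peierls}) the probability of this is $O(\sum_ll^d(Kz)^l)$. Altogether
\[
\cF\le\ell^dF+\left[\sigma+2U(0)+2(v-\kappa(i_0))^2+O(i_0\hbar\ln\hbar^{-1})\right]\ell^{d-1}+O(i_0\ell^{d-2}).
\]
Now $2U(0)=3m\sigma/(4\sqrt2)<2m\sigma/3$, so (\ref{cell}) follows by taking $i_0$ large and then $\hbar$ small.

It remains to remove the low modes exactly. Let $P$ project orthogonally, in each cell, onto the polynomials of degree below $j=\lceil\ln k^{-1}\rceil$ in each coordinate. Under the distribution $e^{-\tilde S/\hbar}/\tilde Z$ the event $\sum\xi_x^4\le C\ell^d$ has probability at least $1/2$ for large $C$, since $\tilde Z\ge e^{-O(\ell^d)}$ and $U$ is quartic. Split this event according to the value of $P\xi$, into pieces on which $P\xi$ varies by at most $k$ in Euclidean norm. As $P\xi$ has $j^d$ components, $\exp O(\ln^{d+1}k^{-1})$ pieces suffice. Our final trial field $\xi$ is this distribution conditioned on the most probable piece. It has
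\be\label{final}
\cF\le-\hbar\ln\tilde Z+O(\ln^{d+1}k^{-1})=-\hbar\ln\tilde Z+o(\ell^{d-1}).
\ee

Let $\phi$ be the assembled field and $a=\Pi\phi$. The mean $\Ex\phi$ changes sign under a shift by $\ell$ along $x_1$, so its momenta obey $|p_1|\ge\pi/\ell\ge k$, and $\Ex a=0$. Let $\Pi_x$ be the kernel of $\Pi$ at $x$. Its Euclidean norm is given by $|\Pi_x|^2=n/V$. Thus $a_x$ is a sum of independent centred terms, one for each cell, bounded by
\[
k\,|\Pi_x|_Q+C\ell^{d/2}\,|(1-P)\Pi_x|_Q ,
\]
where $|\cdot|_Q$ is the norm on the cell.

Along one axis, the remainder of Newton's interpolation formula on a cell is the convolution of the $j$-th difference with a positive kernel of sum at most $\ell^j/j!$. The $j$-th difference has norm at most $k^j$ on the low modes. Summing over the axes gives
\[
|(1-P)\Pi_x|\le d\,(\pi^j/j!)\,|\Pi_x|\le k^d|\Pi_x|
\]
for small $k$. The squares of the above bounds therefore add up to $O(k^{d+2})$, and independence gives $(\Ex a_x^4)^{1/4}=O(k^2)$.

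By H\"older's inequality $\Ex S[\phi-a]\le\Ex S[\phi]+O(k^2V)$. Subadditivity of the entropy, and comparison with a Gaussian, give
\[
\cH(\phi-a)\ge\cH(\phi)-\cH(a),\qquad \cH(a)\le\tfrac n2\ln\pi+\Ex|a|^2=O(k^2V).
\]
The field $\phi-a$ satisfies the constraint exactly and may be used as a trial field for $Z_k$. Hence $W_k^\hbar\le\cF/\ell^d-F+O(k^2)$. With (\ref{cell}) and (\ref{final}) this completes the proof of (iii).

Finally we prove (iv). A field with no modes below $k$ obeys $\|\partial\psi\|^2\ge k^2\|\psi\|^2$, so Jensen's inequality gives
\be\label{jensen}
\left\la\tfrac12(\partial\psi)^2+U_k^*(\Phi+\psi)\right\ra\ge U_k^*(\Phi).
\ee
By induction no iterate down to the cutoff $k$ falls below $U_k^*$, whatever saddle points are admitted.

Conversely, fix $q>k$. No step raises the potential. As $\Delta k\to0$, arbitrarily many steps have momentum below $q$, and each is bounded above by the step (\ref{lpa}) taken at momentum $q$. After adding $q^2\Phi^2/2$, the latter reads
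\[
J_{i+1}(\Phi)=\inf_\rho\int_0^{2\pi}\frac{d\alpha}{2\pi}\,J_i(\Phi+2\rho\cos\alpha),\qquad J_0=U+\tfrac12q^2\Phi^2 .
\]
The $J_i$ decrease to an upper semicontinuous function that nowhere exceeds its own averages of this kind. It is convex, since otherwise the inequality would fail at the leftmost maximum of its excess over a chord. It therefore lies below $\mathrm{conv}\,J_0$, and the upper limit of the recursion is at most $U_q^*$. Letting $q$ decrease to $k$ proves (iv).

We add three remarks.
(a) Since $W_k(\pm v)=0$, the function $W_k+M^2\Phi^2/2$ can be convex only if $M^2\ge2W_k(0)/v^2\simeq2\sigma k/(\pi v^2)$. The condition $k^2+\partial_\Phi^2U_k\ge0$, whose saturation gives (\ref{parab}), is thus violated by the untruncated potential. It is the stability condition of a shell mode only within the local potential approximation. The Maxwell construction is still reached, but the potential scales as $\sigma k$ and retains a memory of the bare action through $\sigma$.
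(b) This does not conflict with the results for finite regulators $R_k(p)$ \cite{conv}. They concern a different functional, a Legendre transform, which obeys $\partial_\Phi^2U_k\ge-R_k(0)$ by construction.
(c) The discreteness of the vacua is essential. The bound $W_k\ge U_k^*$ follows from (\ref{jensen}) for any number $N$ of components. In the $O(N)$ model with $N\ge3$ it is saturated by the spin wave of ref.~\cite{rw}, with $\phi^2=6(m^2-k^2)/g$ and a transverse part rotating at momentum $k$. There the parabola is exact at the tree level.

Two questions remain open. Between the centre, where the kink crystal is asymptotically optimal, and the edges, where droplets take over, we have only bounds on the profile. We do not know whether $W_k/k$ tends to the constant $\sigma/\pi$ on a whole interval around $\Phi=0$. Furthermore, (\ref{res3}) is restricted to $\Phi=0$ and to weak coupling, and at finite $\hbar$ it only brackets the coefficient. We expect the same law to hold throughout the ordered phase, with $\sigma$ replaced by the smallest true interface tension, but we have not proved this.

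\end{document}
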